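\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sV}{\mathscr V}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Inviscid extended magnetohydrodynamics]{The sonic threshold in inviscid\\ extended magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{\small Abstract.} {\small Extended magnetohydrodynamics (XMHD) adds the Hall effect and electron inertia to ideal MHD. Besse and Cheverry solved its compressible version locally in time in the presence of a bulk viscosity $\nu>0$, on an interval which shrinks to zero with $\nu$. We determine when this viscosity can be removed. The criterion compares the current velocity $u=\nabla\times B/\rho$ with the sound speed $c$. If $|u|<c$ everywhere at the initial time, the inviscid system is locally well-posed in the sense of Hadamard, at any Sobolev level $s>5/2$. The lifespan and the bounds are then uniform in $\nu\ge0$, and the inviscid limit holds without loss of regularity. Among the data for which $|u|>c$ at some point, a generic one launches no inviscid solution of the same regularity, on any time interval.}

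\medskip

\noindent\textbf{\small Keywords.} {\small Extended magnetohydrodynamics; Compressible inviscid plasmas; Symmetrizable hyperbolic systems; Vanishing viscosity limit; Two-stream instability; Non-existence of solutions.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Extended magnetohydrodynamics (XMHD), which goes back to L\"ust \cite{Lu}, describes a quasi-neutral plasma while retaining the Hall effect and the inertia of the electrons \cite{AKY}. We consider its barotropic version on $\RR_t\times\RR^3_x$, in the rescaled variables of Besse and Cheverry \cite[Subsection 1.1]{BC1}. The density $\rho$, the velocity $v$ and the generalized magnetic field $B^*$ evolve according to
\begin{equation}\label{xmhd}
\left\{\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho v)=0,\smallskip\\
\partial_tv+(v\cdot\nabla)v+\rho^{-1}\nabla p(\rho)+B^*\times u+\tfrac12\nabla|u|^2=\nu\,\nabla(\nabla\cdot v),\smallskip\\
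\partial_tB^*+\nabla\times\big(B^*\times(v-d\,u)\big)+\nabla\times\big((\nabla\times v)\times u\big)=0.
\end{array}\right.
\end{equation}
The magnetic field $B$ and the \emph{current velocity} $u$ are recovered from $(\rho,B^*)$ by the constitutive relation
\begin{equation}\label{const}
\nabla\times B=\rho\,u,\qquad B+\nabla\times u=B^*.
\end{equation}
The pressure law $p$ is smooth on $(0,\infty)$, with $p'>0$. The constant $d=d_i/d_e\ge0$ is the ratio of the ion and electron skin depths, and $\nu\ge0$ is a bulk viscosity. The Hamiltonian model of \cite{AKY} is the case $\nu=0$, and it is our main concern.

Subsection \ref{ss:back} reviews earlier work. Subsections \ref{ss:sub} and \ref{ss:super} state our results on the two sides of the threshold $|u|^2=p'(\rho)$.

\subsection{Mathematical background}\label{ss:back}

Without electron inertia and without resistivity, the Hall term leads to singularities and to ill-posedness \cite{CW,JO}. Besse and Cheverry \cite{BC1} discovered that electron inertia restores a hyperbolic structure, which becomes visible on the pair $(\nabla\times v,B^*)$. They deduced local well-posedness for incompressible XMHD. In the compressible case, their Theorem 2 assumes $\nu>0$ and takes data such that
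\begin{equation}\label{BCdata}
(\rho-\bar\rho,\,v,\,B^*,\,\nabla\cdot B^*)\in H^s\times H^s\times H^{s-1}\times H^s,\qquad \rho\ge\bar\rho/2>0,\qquad s>5/2 .
\end{equation}
It provides a unique solution during a time proportional to $\nu$. The viscosity absorbs a loss of one derivative in the equation for $\nabla\cdot v$, and it is presented there as essential.

Their later study of singular limits \cite{BC2} also deals with a hyperbolic-parabolic system. The articles \cite{BC3,BC4} relate incompressible XMHD to the two-fluid Euler--Maxwell system, and \cite{CH} treats a two-dimensional incompressible inertial model. We know of no earlier well-posedness result for \eqref{xmhd}-\eqref{const} with $\nu=0$.

That the size of $u$ should matter is suggested by several other works.
\begin{itemize}
\item[-] The field $u$ is proportional to the relative velocity of ions and electrons. Large drifts cause the two-stream instability \cite{Bu}, and the hyperbolicity of quasi-neutral multi-species models is known to restrict the relative velocities \cite{Co}.
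\item[-] Kaltsas, Throumoulopoulos and Morrison \cite[(25)]{KTM} showed that the equations for static axisymmetric XMHD \emph{equilibria} are elliptic when the poloidal current velocity is below the sound speed.
\item[-] Two shallow layers under a rigid lid obey a nonlocal system which is well-posed under a bound on the shear \cite{GLS,BR}.
\end{itemize}

\subsection{The subsonic situation}\label{ss:sub}

Fix $\bar\rho>0$, and put
\[
q:=\log(\rho/\bar\rho),\qquad c=c(q):=\sqrt{p'(\bar\rho\,e^q)},\qquad \bar c:=c(0).
\]
We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\RR^3)$. For $s>3/2$, we have $q\in H^s$ if and only if $\rho-\bar\rho\in H^s$ and $\inf\rho>0$. The state $U=(q,v,B^*)$ is measured in the real Hilbert spaces $X^\sigma$ defined by
\[
\|U\|_{X^\sigma}^2:=\|q\|_\sigma^2+\|v\|_\sigma^2+\|B^*\|_{\sigma-1}^2+\|\nabla\cdot B^*\|_{\sigma-1}^2 .
\]
The data \eqref{BCdata} belong to $X^s$. For $U\in X^s$ with $s>5/2$, the relation \eqref{const} has exactly one solution $(u,B)\in L^2\times L^2$, and $u\in H^s$ depends continuously on $U$ (Lemmas \ref{l:ell} and \ref{l:dep}).

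A \emph{solution} in $L^\infty(0,T;X^\sigma)$, where $\sigma>5/2$, is a function of this class which satisfies \eqref{xmhd}-\eqref{const} in the sense of distributions. Its time derivative is bounded in $X^{\sigma-2}$. It is therefore continuous with values in $X^{\sigma'}$ for $\sigma'<\sigma$, and $U(0)$ is well defined.

The \emph{sonic margin} of a state is
\begin{equation}\label{margin}
\mm(U):=\inf_{x\in\RR^3}\big(c(q(x))^2-|u(x)|^2\big).
\end{equation}
It is continuous on $X^s$. We call $U$ \emph{subsonic} if $\mm(U)>0$, and \emph{supersonic} if $\mm(U)<0$. These conditions define two open subsets $\cO^s_{\rm sub}$ and $\cO^s_{\rm sup}$ of $X^s$. As $q$ and $u$ vanish at infinity, $U$ is subsonic exactly when $|u|<c$ at each point. In the unscaled variables of \cite{BC1}, with current density $\jmath$ and pressure ${\rm p}$, this reads $d_e|\jmath|/\rho<\sqrt{{\rm p}'(\rho)}$.

\begin{theo}[Local well-posedness without viscosity]\label{t:wp}
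Let $s>5/2$, $R_0>0$ and $\delta>0$. There is $\tau>0$ with the following property. For $0<R\le R_0$, put
\[
T:=\tau/R,\qquad \cK:=\{U_0\in X^s\,;\ \|U_0\|_{X^s}\le R,\ \mm(U_0)\ge\delta\}.
\]
\begin{itemize}
\item[i)] For all $\nu\ge0$ and $U_0\in\cK$, the system \eqref{xmhd}-\eqref{const} has a solution $U^\nu\in C([0,T];X^s)$ with initial value $U_0$, and $\mm(U^\nu(t))\ge\delta/4$ on $[0,T]$. There is no other solution in $L^\infty(0,T;X^s)$ with this initial value.
\item[ii)] If moreover $U_0\in X^\sigma$ with $\sigma\ge s$, then $U^\nu\in C([0,T];X^\sigma)$ and
\[
\sup_{[0,T]}\|U^\nu\|_{X^\sigma}\le C(s,\sigma,R_0,\delta)\,\|U_0\|_{X^\sigma}.
\]
\item[iii)] The map $(\nu,U_0)\mapsto U^\nu$ is continuous from $[0,\infty)\times\cK$ to $C([0,T];X^s)$. In particular $U^\nu\to U^0$ in this space as $\nu\to0$. For $\nu\le1$, uniformly on $\cK$,
\begin{equation}\label{rate}
\sup_{[0,T]}\|U^\nu-U^0\|_{X^1}\le C\,\nu^{\min(1,(s-1)/2)}.
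\end{equation}
\end{itemize}
\end{theo}

The set $\cO^s_{\rm sub}$ contains a ball around the equilibrium, so small data always have an inviscid lifespan at least inversely proportional to their size. But subsonicity is not a smallness condition on the norm. The components $q$ and $v$ are arbitrary, and $B$ may be any field of $H^{s+1}$ with $|\nabla\times B|<\rho\,c$. If $\nabla\cdot B_0^*\in H^s$, as in \eqref{BCdata}, then $\nabla\cdot B=\nabla\cdot B^*_0$ and $\nabla\times B=\rho u$ give $B\in C([0,T];H^{s+1})$. This is the regularity stated in \cite{BC1}.

\subsection{The supersonic situation}\label{ss:super}

The conclusion of Theorem \ref{t:wp} breaks down as soon as the inequality $|u|<c$ is strictly reversed somewhere.

\begin{theo}[Generic non-existence]\label{t:ip}
Let $s>5/2$. There is a set $\mathcal R\subset\cO^s_{\rm sup}$, with $\cO^s_{\rm sup}\setminus\mathcal R$ meagre in $X^s$, such that the following holds for all $U_0\in\mathcal R$, $T>0$ and $\sigma>\max(5/2,s-1)$.
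\begin{itemize}
\item[i)] For $\nu=0$, no solution in $L^\infty(0,T;X^\sigma)$ has the initial value $U_0$.
\item[ii)] If $U_j$ are solutions on $[0,T]$ with initial value $U_0$ and viscosities $\nu_j\to0$, then $\|U_j\|_{L^\infty(0,T;X^\sigma)}\to\infty$.
\end{itemize}
\end{theo}

\begin{cor}[The exact domain of well-posedness]\label{c:int}
Let $s>5/2$ and $\nu=0$. Consider the set of those $U_0\in X^s$ which launch a solution in $L^\infty(0,T;X^s)$ for some $T>0$. The interior of this set is $\cO^s_{\rm sub}$.
\end{cor}

Thus the viscosity of \cite{BC1} is unnecessary for subsonic data, and it cannot be dispensed with for generic supersonic data. We do not decide whether an individual datum with $\mm(U_0)=0$ launches a solution. Nor do we claim non-existence for $C^\infty$ data; see however Remark \ref{r:smooth}.

Both theorems come from one computation. We start from the vorticity formulation of \cite[Subsection 3.2]{BC1}, in which the divergence of $B^*\times u+\frac12\nabla|u|^2$ is a source term of order one. We compute this term instead of estimating it. By \eqref{const}, the field $\rho u$ is solenoidal, that is
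\begin{equation}\label{key}
\nabla\cdot u=-u\cdot\nabla q .
\end{equation}
It follows that the loss of derivatives is carried entirely by $-\sum u_iu_j\partial_i\partial_jq$. This is a correction to the pressure term $c^2\Delta q$, and the acoustic waves are governed by the matrix
\begin{equation}\label{G}
G=G(U):=c(q)^2\,\id-u\otimes u .
\end{equation}
Its smallest eigenvalue is $c^2-|u|^2$. When $G$ is positive, it provides a symmetrizer. When it is not, the acoustic equation is elliptic in a cone of frequencies.

Section \ref{s:form} carries out this reduction. Section \ref{s:sub} proves Theorem \ref{t:wp}, and Section \ref{s:sup} proves Theorem \ref{t:ip} and Corollary \ref{c:int}. The classical identities and inequalities that we use are gathered in Section \ref{s:app}.

We write $\Lambda:=(\id-\Delta)^{1/2}$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi):=\int e^{-ix\cdot\xi}f\,dx$. The bracket $\langle f,g\rangle$ stands for $\int f\cdot g\,dx$ and for its extensions by duality. Constants may depend on $p$, $\bar\rho$, $d$ and the Sobolev indices. Unless stated otherwise, they do not depend on $\nu$.

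\section{The acoustic-vorticity formulation}\label{s:form}

Throughout this section, $s>5/2$. In Subsection \ref{ss:const}, we solve the constitutive relation. In Subsection \ref{ss:trans}, we turn \eqref{xmhd} into a first order system with source terms of order zero. In Subsection \ref{ss:waves}, we read off its speeds and its symmetrizer.

\subsection{The constitutive relation}\label{ss:const}

In order to treat differences of solutions, we allow an extra term $g$ in \eqref{const}.

\begin{lem}[Elliptic estimate]\label{l:ell}
Let $\|q\|_s\le M$, $1\le\sigma\le s$ and $(b,g)\in H^{\sigma-1}\times H^\sigma$. The system
\begin{equation}\label{ellsys}
\nabla\times B=\rho\,u+g,\qquad B+\nabla\times u=b
\end{equation}
has a unique solution $(u,B)\in L^2\times L^2$, and
\[
\|u\|_\sigma+\|B\|_{\sigma-1}\le C(M)\,N,\qquad N:=\|b\|_{\sigma-1}+\|g\|_\sigma .
\]
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of the fields of $L^2$ whose curl is in $L^2$. Test functions are dense in $\mathcal H$. Hence $(u,B)\in L^2\times L^2$ solves \eqref{ellsys} if and only if $B\in\mathcal H$, $u=(\nabla\times B-g)/\rho$ and
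\[
\langle B,\Phi\rangle+\langle\rho^{-1}\nabla\times B,\nabla\times\Phi\rangle=\langle b,\Phi\rangle+\langle\rho^{-1}g,\nabla\times\Phi\rangle,\qquad\forall\,\Phi\in\mathcal H .
\]
Since $\rho$ and $1/\rho$ are bounded by $C(M)$, the Lax--Milgram lemma gives a unique solution, with $\|u\|_0+\|B\|_0\le CN$. Taking divergences in \eqref{ellsys}, we obtain two div-curl systems,
\[
\left\{\begin{array}{l}\nabla\times u=b-B,\\ \nabla\cdot u=-u\cdot\nabla q-\rho^{-1}\nabla\cdot g,\end{array}\right.
\qquad
\left\{\begin{array}{l}\nabla\times B=\rho u+g,\\ \nabla\cdot B=\nabla\cdot b .\end{array}\right.
\]
Suppose that $\|u\|_r+\|B\|_r\le CN$ for some $r\in[0,\sigma-1]$. As $s-1>3/2$, the estimates \eqref{prod} and \eqref{moser} yield
\begin{equation}\label{ellprod}
\|u\cdot\nabla q\|_r+\|\rho u\|_r+\|\rho^{-1}\nabla\cdot g\|_r\le CN .
\end{equation}
By \eqref{divcurl}, the first system gives $\|u\|_{r+1}\le CN$. The second gives $\|B\|_{r'}\le CN$ with $r':=\min(r+1,\sigma-1)$. So the assumption passes from $r$ to $r'$. Starting from $r=0$, we reach $r=\sigma-1$ in finitely many steps, and then $\|u\|_\sigma\le CN$.
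\end{proof}

\begin{lem}[Dependence of $u$ and $B$ on the state]\label{l:dep}
Let $U$ and $\tilde U$ be bounded by $M$ in $X^s$. Then
\begin{align}
\|u\|_\sigma+\|B\|_{\sigma-1}&\le C(M)\,\|U\|_{X^\sigma},&&\sigma\ge s,\label{tameu}\\
\|u-\tilde u\|_\sigma+\|B-\tilde B\|_{\sigma-1}&\le C(M)\,\big(\|q-\tilde q\|_\sigma+\|B^*-\tilde B^*\|_{\sigma-1}\big),&&1\le\sigma\le s.\label{lipu}
\end{align}
\end{lem}

\begin{proof}
For $\sigma=s$, the bound \eqref{tameu} is Lemma \ref{l:ell} with $(b,g)=(B^*,0)$. In particular $u$, $q$ and $\nabla q$ are bounded in $L^\infty$ by $C(M)$. For $\sigma>s$, we repeat the induction with $N=\|U\|_{X^\sigma}$. The bound \eqref{ellprod} now comes from \eqref{moser}, which gives $\|u\cdot\nabla q\|_r+\|\rho u\|_r\le C(M)(\|u\|_r+\|q\|_{r+1})$.

The pair $(u-\tilde u,B-\tilde B)$ solves \eqref{ellsys} with $b=B^*-\tilde B^*$ and $g=(\rho-\tilde\rho)\tilde u$. By \eqref{prod} and \eqref{compo}, $\|g\|_\sigma\le C(M)\|q-\tilde q\|_\sigma$. This proves \eqref{lipu}.
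\end{proof}

We may now write \eqref{xmhd}-\eqref{const} as an autonomous equation,
\begin{equation}\label{ode}
\partial_tU=F_\nu(U):=F_0(U)+\nu\,\big(0,\nabla(\nabla\cdot v),0\big),
\end{equation}
\[
F_0(U):=-\begin{pmatrix}v\cdot\nabla q+\nabla\cdot v\\ (v\cdot\nabla)v+c^2\nabla q+B^*\times u+\frac12\nabla|u|^2\\ \nabla\times\big(B^*\times(v-du)+(\nabla\times v)\times u\big)\end{pmatrix}.
\]
The last component is the curl of a field which lies in $H^{\sigma-1}$ when $U\in X^\sigma$, $\sigma\ge s$. By Lemma \ref{l:dep} and \eqref{prod}-\eqref{compo}, the map $F_0:X^s\to X^{s-1}$ is therefore Lipschitz on bounded sets, and
\begin{equation}\label{Fbound}
\|F_0(U)\|_{X^{\sigma-1}}\le C(M)\|U\|_{X^\sigma}\quad\text{if }\ \|U\|_{X^s}\le M,\ \ \sigma\ge s .
\end{equation}
From \eqref{lipu} with $\sigma=s-1>3/2$, we also get
\begin{equation}\label{lipG}
\|G(U)-G(\tilde U)\|_{L^\infty}\le C(M)\big(\|q-\tilde q\|_{s-1}+\|B^*-\tilde B^*\|_{s-2}\big).
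\end{equation}
The viscosity does not enter the equations for $q$ and $B^*$. Hence, along any solution bounded by $M$ in $X^s$, and whatever the value of $\nu$,
\begin{equation}\label{dtG}
\|\partial_tG\|_{L^\infty}+\|\nabla G\|_{L^\infty}\le C(M).
\end{equation}

\subsection{Transformation of the equations}\label{ss:trans}

Introduce the linear map
\[
\sD U=W:=(q,v,\eta,\theta,w,B^*,\beta),\qquad \eta:=\nabla q,\quad\theta:=\nabla\cdot v,\quad w:=\nabla\times v,\quad\beta:=\nabla\cdot B^* .
\]
It takes values in $\RR^{15}$, and \eqref{divcurl} shows that
\begin{equation}\label{isom}
\|\sD U\|_{\sigma-1}=\|U\|_{X^\sigma}.
\end{equation}
The coefficients below depend on $Y:=(q,v,u)$, and the source terms on $Z:=(Y,\nabla Y,B,B^*,\beta)$. If $U$ and $\tilde U$ are bounded by $M$ in $X^s$, Lemma \ref{l:dep} gives
\begin{equation}\label{YZ}
\begin{array}{l}
\|Y\|_\sigma+\|Z\|_{\sigma-1}\le C(M)\|U\|_{X^\sigma}\quad(\sigma\ge s),\qquad\|Z\|_{L^\infty}\le C(M)\|U\|_{X^s},\smallskip\\
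\|Y-\tilde Y\|_1+\|Z-\tilde Z\|_0\le C(M)\|U-\tilde U\|_{X^1}.
\end{array}
\end{equation}
With $D_t:=\partial_t+v\cdot\nabla$, the system that we are going to derive is
\begin{equation}\label{derived}
\left\{\begin{array}{l}
\partial_tq+\nabla\cdot v=\cS_q,\\
\partial_tv+\bar c^{\,2}\nabla q=\nu\nabla(\nabla\cdot v)+\cS_v,\smallskip\\
D_t\eta+\nabla\theta=\cS_\eta,\\
D_t\theta+\sum_{i,j}G_{ij}\,\partial_i\eta_j=\nu\Delta\theta+\cS_\theta,\smallskip\\
D_tw+(u\cdot\nabla)B^*=\cS_w,\\
D_tB^*-d\,(u\cdot\nabla)B^*+(u\cdot\nabla)w=\cS_{B^*},\smallskip\\
\partial_t\beta=0 .
\end{array}\right.
\end{equation}
We abbreviate it to $\partial_tW=\sL_UW+\cS(Z)$, where
\[
\sL_U:=-\sum_{k=1}^3A_k(Y)\,\partial_k+\nu\sV,\qquad \sV W:=\big(0,\nabla(\nabla\cdot v),0,\Delta\theta,0,0,0\big).
\]
The matrices $A_k(Y)$ are those of the first order terms on the left of \eqref{derived}. They are displayed in \eqref{blocks}.

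\begin{prop}[No derivative is lost in the source]\label{p:derived}
There is a smooth function $\cS$ of $Z$, vanishing together with its differential at $Z=0$, such that for all $U\in X^s$ and $\nu\ge0$,
\begin{equation}\label{identity}
\sD F_\nu(U)=\sL_U\,\sD U+\cS(Z).
\end{equation}
\end{prop}

\begin{proof}
The computation takes place at a fixed time, and $\partial_tW$ is only a name for $\sD F_\nu(U)$. The regularity $Y\in H^s$, $(B,B^*)\in H^{s-1}$ justifies the uses of the Leibniz rule.

The first two lines of \eqref{derived} are the equations for $q$ and $v$, with
\[
\cS_q:=-v\cdot\nabla q,\qquad\cS_v:=-(v\cdot\nabla)v-(c^2-\bar c^{\,2})\nabla q-B^*\times u-\tfrac12\nabla|u|^2 .
\]
The gradient of the first line is the third, with $\cS_\eta:=-\sum_j\partial_jq\,\nabla v_j$. The last line holds because a curl has no divergence.

By \eqref{lamb}, the curl of the momentum equation is
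\[
\partial_tw+\nabla\times(w\times v)+\nabla\times(B^*\times u)=0 .
\]
Applying \eqref{curl} to this equation and to the equation for $B^*$, we find the fifth and sixth lines, with
\[
\cS_w:=-L(w,v)-L(B^*,u),\qquad\cS_{B^*}:=-L(B^*,v-du)-L(w,u).
\]
These are quadratic forms in $Z$, because $\nabla\cdot w=0$ and $\nabla\cdot B^*=\beta$. Up to here, we have followed \cite{BC1}.

There remains the equation for $\theta$. From $B^*=B+\nabla\times u$ and \eqref{lamb}, we have
\[
B^*\times u+\tfrac12\nabla|u|^2=B\times u+(u\cdot\nabla)u .
\]
By \eqref{lamb} and \eqref{const}, $\nabla\cdot(B\times u)=\rho|u|^2-B\cdot\nabla\times u$. By \eqref{key},
\begin{align*}
\nabla\cdot\big((u\cdot\nabla)u\big)&=\sum_{i,j}\partial_iu_j\,\partial_ju_i+u\cdot\nabla(\nabla\cdot u)\\
&=\sum_{i,j}\partial_iu_j\,\partial_ju_i-\big((u\cdot\nabla)u\big)\cdot\nabla q-\sum_{i,j}u_iu_j\,\partial_i\eta_j .
\end{align*}
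Finally, $\nabla\cdot(c^2\nabla q)=c^2\,\nabla\cdot\eta+(c^2)'(q)|\nabla q|^2$. The divergence of the momentum equation is thus the fourth line of \eqref{derived}, with
\[
\cS_\theta:=-\sum_{i,j}\big(\partial_iv_j\,\partial_jv_i+\partial_iu_j\,\partial_ju_i\big)-(c^2)'(q)|\nabla q|^2+\big((u\cdot\nabla)u\big)\cdot\nabla q-\rho|u|^2+B\cdot\nabla\times u .
\]
Each component of $\cS$ is smooth in $Z$ and vanishes to second order at the origin.
\end{proof}

\begin{lem}[Commutation with derivatives]\label{l:comm}
Let $U\in X^\sigma$ with $\sigma\ge s$ and $\|U\|_{X^s}\le M$. Then
\[
\Lambda^{\sigma-1}\sD F_\nu(U)=\sL_U\,\Lambda^{\sigma-1}\sD U+f,\qquad\|f\|_0\le C(M)\,\|U\|_{X^s}\|U\|_{X^\sigma}.
\]
\end{lem}

\begin{proof}
The operator $\sV$ commutes with $\Lambda$, so that
\[
f=\Lambda^{\sigma-1}\cS(Z)-\sum_k\big[\Lambda^{\sigma-1},A_k(Y)-A_k(0)\big]\partial_kW .
\]
We can write $\cS(Z)=\sum_aZ_a\Phi_a(Z)$ with smooth $\Phi_a$ vanishing at $0$. By \eqref{moser}, the first term is then bounded in $L^2$ by $C(M)\|Z\|_{L^\infty}\|Z\|_{\sigma-1}$. By \eqref{KP} and \eqref{moser}, the second is bounded by
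\[
C(M)\big(\|Y\|_s\|W\|_{\sigma-1}+\|Y\|_\sigma\|W\|_{3/2}\big).
\]
Since $3/2<s-1$, we conclude with \eqref{isom} and \eqref{YZ}.
\end{proof}

\subsection{Acoustic and inertial waves}\label{ss:waves}

The symbol $\sum\xi_kA_k(Y)$ is block diagonal. It vanishes on $\beta$, and its blocks on $(q,v)$, $(\eta,\theta)$ and $(w,B^*)$ are respectively
\begin{equation}\label{blocks}
\begin{pmatrix}0&{}^t\xi\\ \bar c^{\,2}\xi&0\end{pmatrix},\qquad
(v\cdot\xi)\,\id+\begin{pmatrix}0&\xi\\ {}^t(G\xi)&0\end{pmatrix},\qquad
(v\cdot\xi)\,\id+(u\cdot\xi)\begin{pmatrix}0&\id\\ \id&-d\,\id\end{pmatrix}.
\end{equation}
The first block only serves to control low frequencies. The third carries the inertial waves of \cite{BC1}, with the real eigenvalues $v\cdot\xi-\frac12(d\pm\sqrt{d^2+4})\,u\cdot\xi$. The second carries the acoustic waves. Besides $v\cdot\xi$, its eigenvalues are
\[
v\cdot\xi\pm\sqrt{c^2|\xi|^2-(u\cdot\xi)^2},
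\]
and they are real for all $\xi$ if and only if $|u|\le c$. The acoustic and inertial speeds may cross. This is harmless, because the two blocks are coupled only through $\cS$.

Following the order of the components of $W$, define
\[
A_0(Y):=\mathrm{diag}\big(\bar c^{\,2},\ \id,\ G,\ 1,\ \id,\ \id,\ 1\big).
\]
This matrix is uniformly positive definite exactly when $\mm(U)>0$.

\begin{lem}[Symmetrization]\label{l:sym}
Let $\|U\|_{X^s}\le M$. For every $\dot W\in H^1(\RR^3;\RR^{15})$, with components $\dot q,\dot v,\dot\eta,\dot\theta,\dots$,
\[
\langle\sL_U\dot W,A_0(Y)\dot W\rangle\le C(M)\,\|U\|_{X^s}\|\dot W\|_0^2-\nu\|\nabla\dot\theta\|_0^2 .
\]
\end{lem}

\begin{proof}
By inspection of \eqref{blocks}, the matrices $A_0A_k$ are symmetric. Hence
\[
-\langle A_k\partial_k\dot W,A_0\dot W\rangle=\tfrac12\langle\partial_k(A_0A_k)\dot W,\dot W\rangle ,
\]
and $\|\partial_k(A_0A_k)\|_{L^\infty}\le C(M)\|U\|_{X^s}$ by \eqref{YZ}. The matrix $A_0$ is the identity on the components where $\sV$ acts, so that $\langle\sV\dot W,A_0\dot W\rangle=-\|\nabla\cdot\dot v\|_0^2-\|\nabla\dot\theta\|_0^2$.
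\end{proof}

\section{The subsonic situation}\label{s:sub}

Subsection \ref{ss:L2} establishes stability in $X^1$. Subsection \ref{ss:smooth} constructs smooth solutions by Friedrichs' regularization, as in \cite{Ma,Ta}. We regularize \eqref{ode} rather than \eqref{derived}, so that the relations between the components of $W$ hold automatically. Subsection \ref{ss:pf1} passes to data in $X^s$.

\subsection{$L^2$-energy estimates}\label{ss:L2}

In the next statement, only one of the two states has to be subsonic.

\begin{prop}[Stability in $X^1$]\label{p:stab}
Let $s>5/2$ and $\nu\ge0$. Let $U$ and $\tilde U$ be bounded by $M$ in $L^\infty(0,T;X^s)$, with
\[
\partial_tU=F_\nu(U)+Q,\qquad\partial_t\tilde U=F_\nu(\tilde U)+\tilde Q,\qquad Q,\tilde Q\in L^\infty(0,T;X^1).
\]
Assume that $\mm(U)\ge\delta>0$ and $\|\partial_tG(U)\|_{L^\infty}\le M$ on $[0,T]$. Then
\[
\sup_{[0,T]}\|U-\tilde U\|_{X^1}\le C(M,\delta,T)\Big(\|U(0)-\tilde U(0)\|_{X^1}+\int_0^T\|Q-\tilde Q\|_{X^1}\,dt\Big).
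\]
\end{prop}

\begin{proof}
By \eqref{identity}, the difference $\dot W:=W-\tilde W$ satisfies $\partial_t\dot W=\sL_U\dot W+h$, where
\[
h:=\cS(Z)-\cS(\tilde Z)-\sum_k\big(A_k(Y)-A_k(\tilde Y)\big)\partial_k\tilde W+\sD(Q-\tilde Q).
\]
The fields $Z$ and $\tilde Z$ are bounded, so $\|\cS(Z)-\cS(\tilde Z)\|_0\le C\|Z-\tilde Z\|_0$. By \eqref{L63} and \eqref{compo}, the sum over $k$ is bounded in $L^2$ by $C\|Y-\tilde Y\|_1\|\tilde W\|_{3/2}$. With \eqref{isom} and \eqref{YZ}, this gives
\[
\|h\|_0\le C\|\dot W\|_0+\|Q-\tilde Q\|_{X^1}.
\]
We have $\dot W\in L^\infty(0,T;H^1)$ and $\partial_t\dot W\in L^\infty(0,T;H^{-1})$, while $A_0=A_0(Y)$ is bounded and Lipschitz in $(t,x)$. By mollification in $x$, the function $E:=\langle A_0\dot W,\dot W\rangle$ is absolutely continuous, and
\[
E'=\langle(\partial_tA_0)\dot W,\dot W\rangle+2\langle\sL_U\dot W+h,A_0\dot W\rangle .
\]
Since $\mm(U)\ge\delta$, the quantity $E$ is comparable to $\|\dot W\|_0^2=\|U-\tilde U\|_{X^1}^2$. Lemma \ref{l:sym} gives $E'\le CE+C\sqrt E\,\|Q-\tilde Q\|_{X^1}$, and Gr\"onwall's lemma concludes.
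\end{proof}

When $Q=0$, a bound on $\partial_tG(U)$ is automatically supplied by \eqref{dtG}.

\subsection{Smooth solutions}\label{ss:smooth}

\begin{prop}[Uniform existence for band-limited data]\label{p:smooth}
Let $s>5/2$ and $R_0,\delta>0$. There is $\tau>0$ such that the following holds. Let $\nu\ge0$, and let $U_0\in X^s$ have a compactly supported Fourier transform, with $\|U_0\|_{X^s}\le R\le R_0$ and $\mm(U_0)\ge\delta/2$. Then \eqref{ode} has a solution on $[0,T]$, $T=\tau/R$, with initial value $U_0$. It is continuous with values in every $X^\sigma$, and on $[0,T]$,
\begin{equation}\label{unif}
\mm(U)\ge\delta/4,\qquad\|U\|_{X^\sigma}\le C(s,\sigma,R_0,\delta)\,\|U_0\|_{X^\sigma}\quad(\sigma\ge s).
\end{equation}
\end{prop}

\begin{proof}
\emph{Regularization.} Let $J=J_\eps$ be the mollifier of Subsection \ref{ss:sob}, with $\eps$ so small that $JU_0=U_0$. Consider
\[
\partial_tU_\eps=JF_\nu(JU_\eps),\qquad U_\eps(0)=U_0 .
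\]
This is an ordinary differential equation in the closed subspace of $X^s$ of the states whose spectrum lies in the support of the symbol of $J$. All the $X^\sigma$-norms are equivalent there, and the vector field is Lipschitz on bounded sets. A $C^1$ solution therefore exists as long as its norm stays bounded.

Put $V:=JU_\eps$, so that $V(0)=U_0$. Below, $G$, $A_0$ and $A_k$ are evaluated at the state $V$. Since $\delta/2\le G(U_0)\le C(R_0)$, there is $K=K(R_0,\delta)\ge1$ such that $K^{-1}\le A_0\le K$ whenever $\|G-G(U_0)\|_{L^\infty}\le\delta/4$. We work on an interval $[0,T_1]$ on which
\begin{equation}\label{boot}
\|U_\eps\|_{X^s}\le2KR,\qquad\|G-G(U_0)\|_{L^\infty}\le\delta/4 .
\end{equation}
In the next step, constants depend only on $s,\sigma,R_0,\delta$.

\smallskip
\emph{Energy estimate.} We have $\partial_tV=J^2F_\nu(V)$. By \eqref{Fbound}, the $q$ and $B^*$ components of $\partial_tV$ are bounded by $CR$ in $H^{s-1}\times H^{s-2}$. From \eqref{lipG} and \eqref{YZ}, we infer that
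\begin{equation}\label{dA0}
\|\partial_tG\|_{L^\infty}+\|\nabla G\|_{L^\infty}\le CR .
\end{equation}
Fix $\sigma\ge s$ and put $\cW:=\Lambda^{\sigma-1}\sD U_\eps$. Lemma \ref{l:comm}, applied to $V$, gives
\[
\partial_t\cW=J\big(\sL_VJ\cW+f\big),\qquad\|f\|_0\le CR\,\|\cW\|_0 .
\]
As $J$ is self-adjoint,
\[
\langle\partial_t\cW,A_0\cW\rangle=\langle\sL_VJ\cW,A_0J\cW\rangle+\langle\sL_VJ\cW,[J,A_0]\cW\rangle+\langle f,JA_0\cW\rangle .
\]
The first term is at most $CR\|\cW\|_0^2$ by Lemma \ref{l:sym}, and so is the third. In the second, $[J,A_0]\cW$ has only an $\eta$-component, so the viscous part of $\sL_V$ does not contribute. By \eqref{moll} and \eqref{dA0}, this term is bounded by
\[
C\eps^{-1}\|\cW\|_0\cdot C\eps R\,\|\cW\|_0 .
\]
Therefore $E_\sigma:=\langle A_0\cW,\cW\rangle$ satisfies $E_\sigma'\le CR\,E_\sigma$. On $[0,T_1]$, we obtain
\begin{equation}\label{improved}
\|U_\eps(t)\|_{X^\sigma}\le Ke^{C_\sigma Rt}\|U_0\|_{X^\sigma},\qquad\|G(t)-G(U_0)\|_{L^\infty}\le C_sRt .
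\end{equation}
Choose $\tau$ such that $e^{C_s\tau}\le3/2$ and $C_s\tau\le\delta/8$. For $T_1\le\tau/R$, the bounds \eqref{improved} with $\sigma=s$ strictly improve \eqref{boot}. By continuity, $U_\eps$ exists on $[0,T]$, where \eqref{boot}, \eqref{dA0} and \eqref{improved} hold.

\smallskip
\emph{Convergence.} Fix $\nu$. The functions $V_\eps=J_\eps U_\eps$ are bounded in every $C([0,T];X^\sigma)$. They have the same initial value, and they satisfy
\[
\partial_tV_\eps=F_\nu(V_\eps)+Q_\eps,\qquad Q_\eps:=(J_\eps^2-\id)F_\nu(V_\eps).
\]
By \eqref{Fbound}, $\|Q_\eps\|_{X^1}\le C\eps\|F_\nu(V_\eps)\|_{X^2}$ tends to $0$ uniformly on $[0,T]$. By Proposition \ref{p:stab}, the family $V_\eps$ is Cauchy in $C([0,T];X^1)$. By interpolation, it converges in every $C([0,T];X^\sigma)$. The limit solves \eqref{ode}, and it inherits \eqref{unif} from \eqref{boot} and \eqref{improved}.
\end{proof}

\subsection{Proof of Theorem \ref{t:wp}}\label{ss:pf1}

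We take $\tau$ from Proposition \ref{p:smooth}. The passage to rough data uses Tao's frequency envelopes, in the manner of \cite{IT,ABITZ}. Let $P_n$ be the Fourier truncation to $|\xi|\le2^n$, and let $\Pi_k:=P_k-P_{k-1}$ for $k\ge0$, with $P_{-1}:=0$. These are orthogonal projectors in each $X^\sigma$.

\smallskip
\emph{Existence and regularity.} Let $U_0\in\cK\cap X^\sigma$ with $\sigma\ge s$. We have $\|P_nU_0\|_{X^s}\le R$, and $\|G(P_nU_0)-G(U_0)\|_{L^\infty}\le C(R_0)2^{-n}$ by \eqref{lipG}. So $\mm(P_nU_0)\ge\delta/2$ for $n\ge n_0(R_0,\delta)$. For such $n$, let $U^{(n)}$ be the solution on $[0,T]$ with initial value $P_nU_0$ given by Proposition \ref{p:smooth}. Define
\[
\gamma_n=\gamma_n(U_0):=\sum_{k\ge0}2^{-|k-n|}\,\|\Pi_kU_0\|_{X^\sigma}.
\]
By Young's inequality, $U_0\mapsto(\gamma_n)$ is Lipschitz from $X^\sigma$ to $\ell^2$. Moreover,
\[
\|P_{n+1}U_0\|_{X^{\sigma+1}}\le C2^n\gamma_n,\qquad\|\Pi_{n+1}U_0\|_{X^1}\le C2^{-n(\sigma-1)}\gamma_n .
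\]
From \eqref{unif} and Proposition \ref{p:stab}, we get, uniformly in $t\in[0,T]$ and $\nu\ge0$,
\[
\|U^{(n+1)}-U^{(n)}\|_{X^{\sigma+1}}\le C2^n\gamma_n,\qquad\|U^{(n+1)}-U^{(n)}\|_{X^1}\le C2^{-n(\sigma-1)}\gamma_n .
\]
We use the first bound for $k\ge n$ and the second for $k<n$. As $\sigma-1\ge1$, they give
\[
\|\Pi_k(U^{(n+1)}-U^{(n)})\|_{X^\sigma}\le C2^{-|k-n|}\gamma_n .
\]
By orthogonality and Young's inequality, for $N'>N\ge n_0$,
\begin{equation}\label{tail}
\sup_{[0,T]}\|U^{(N')}-U^{(N)}\|_{X^\sigma}^2\le C\sum_{k\ge0}\Big(\sum_{n\ge N}2^{-|k-n|}\gamma_n\Big)^2\le C\sum_{n\ge N}\gamma_n^2 .
\end{equation}
Hence $U^{(n)}$ converges in $C([0,T];X^\sigma)$. Since $F_\nu:X^s\to X^{s-2}$ is continuous, the limit $U^\nu$ is a solution. It has the initial value $U_0$, and it satisfies \eqref{unif} for this $\sigma$. Uniqueness follows from Proposition \ref{p:stab} with $U=U^\nu$. This proves i) and ii).

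\smallskip
\emph{Continuity.} Take $\sigma=s$, and let $(\nu_j,U_{0,j})\to(\nu,U_0)$ in $[0,\infty)\times\cK$. Denote by $U_j$ and $U_j^{(N)}$ the solutions with viscosity $\nu_j$ and data $U_{0,j}$ and $P_NU_{0,j}$. The sequences $(\gamma_n(U_{0,j}))_n$ converge in $\ell^2$, so their tails are small uniformly in $j$. By \eqref{tail}, $U_j^{(N)}\to U_j$ in $C([0,T];X^s)$ as $N\to\infty$, uniformly in $j$. It thus suffices to show that $U_j^{(N)}\to U^{(N)}$ in this space for fixed $N$.

By \eqref{unif}, the $U_j^{(N)}$ are bounded in $X^{s+1}\subset X^3$. They solve the equation with viscosity $\nu$, up to a remainder
\begin{equation}\label{rem}
\tilde Q=(\nu_j-\nu)\big(0,\nabla(\nabla\cdot v_j^{(N)}),0\big),\qquad\|\tilde Q\|_{X^1}\le|\nu_j-\nu|\,\|U_j^{(N)}\|_{X^3}.
\end{equation}
Proposition \ref{p:stab} gives convergence in $C([0,T];X^1)$, and interpolation gives it in $C([0,T];X^s)$.

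\smallskip
\emph{Rate.} Let $n\ge n_0$. By Proposition \ref{p:stab}, replacing $U_0$ with $P_nU_0$ changes each of $U^\nu$ and $U^0$ by at most $C2^{-n(s-1)}$ in $X^1$. By \eqref{unif}, the new solutions are bounded by $C2^{n\max(3-s,0)}$ in $X^3$. Comparing them as in \eqref{rem}, we find
\[
\sup_{[0,T]}\|U^\nu-U^0\|_{X^1}\le C\big(2^{-n(s-1)}+\nu\,2^{n\max(3-s,0)}\big).
\]
For $0<\nu\le1$, the smallest $n\ge n_0$ such that $4^n\ge1/\nu$ yields \eqref{rate}. \qed

\begin{rem}[Continuation]
Let $U\in C([0,T^*);X^s)$ be a subsonic solution which has no subsonic extension in $X^s$ beyond $T^*<\infty$. Then, for every $s_0\in(5/2,s]$,
\[
\|U(t)\|_{X^{s_0}}+\mm(U(t))^{-1}\longrightarrow\infty\quad\text{as }t\to T^* .
\]
Otherwise, Theorem \ref{t:wp} with the indices $(s_0,s)$ in place of $(s,\sigma)$ would continue $U$ for a fixed time from instants arbitrarily close to $T^*$.
\end{rem}

\begin{rem}[Viscous solutions for arbitrary data]
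The same proof recovers the lifespan of order $\nu$ found in \cite{BC1}, for any $U_0\in X^s$. Let $\nu>0$, and choose a constant $\kappa\ge0$ with $\mm(U_0)+\kappa\ge\delta$. Replace $G$ with $G+\kappa\,\id$ in $A_0$ and in the $A_k$. This adds $\kappa\nabla\cdot\eta$ to the right of the equation for $\theta$. Each energy estimate acquires a term
\[
\kappa\langle\nabla\cdot\dot\eta,\dot\theta\rangle\le\nu\|\nabla\dot\theta\|_0^2+\frac{\kappa^2}{4\nu}\|\dot\eta\|_0^2 ,
\]
whose first part is absorbed by the dissipation in Lemma \ref{l:sym}. The solution then exists up to the time $\tau/(R+\kappa^2/\nu)$, where $\tau$ also depends on $\kappa$.
\end{rem}

\section{The supersonic situation}\label{s:sup}

Where $|u|>c$, the acoustic block has a mode whose growth rate is proportional to the frequency. A solution can exist only if the data give this mode some extra regularity. This is the Lax--Mizohata mechanism; see \cite{Me,LMX} for nonlinear versions concerning differential systems. Since \eqref{derived} is nonlocal and its unknowns are constrained, we give a direct proof. Subsection \ref{ss:compat} derives the necessary condition, and Subsection \ref{ss:pf2} shows that generic data violate it.

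\subsection{A compatibility condition}\label{ss:compat}

Given $U_0=(q_0,v_0,B_0^*)$ and $y\in\RR^3$, consider the open cone
\[
\Gamma=\Gamma(U_0,y):=\{\xi\in\RR^3\,;\ |u_0(y)\cdot\xi|>c(q_0(y))\,|\xi|\}.
\]
It is non-empty exactly when $|u_0(y)|>c(q_0(y))$. On $\Gamma$, define
\[
\mu(\xi):=\sqrt{(u_0(y)\cdot\xi)^2-c(q_0(y))^2|\xi|^2}.
\]
Neither $\Gamma$ nor $\mu$ depends on $v_0$. For $\chi\in C_c^\infty(\Gamma)$ and $\lambda\ge1$, put
\begin{equation}\label{ell}
\ell_\lambda(U_0):=\int e^{iy\cdot\xi}\,\chi(\xi/\lambda)\,\big(i\xi\cdot\hat v_0(\xi)-\mu(\xi)\,\hat q_0(\xi)\big)\,d\xi .
\end{equation}
For $U_0\in X^\sigma$, the Cauchy--Schwarz inequality gives $\ell_\lambda(U_0)=O(\lambda^{5/2-\sigma})$. The existence of an inviscid solution improves this by one power of $\lambda$.

\begin{prop}[A gain of one derivative on the growing mode]\label{p:compat}
Let $\sigma>5/2$ and $\nu\ge0$. Let $U$ be a solution with initial value $U_0$, bounded by $M$ in $L^\infty(0,T;X^\sigma)$. Then, for $y$ and $\chi$ as above,
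\begin{equation}\label{compat}
|\ell_\lambda(U_0)|\le C\,\lambda^{3/2-\sigma}\,(1+\nu\lambda^2),\qquad\forall\,\lambda\ge1 .
\end{equation}
The constant depends only on $\sigma$, $M$, $T$, $\chi$ and the function $\mu$.
\end{prop}

\begin{proof}
By translation, we may assume that $y=0$.

\smallskip
\emph{Freezing the coefficients.} The functions $\eta_\sigma:=\Lambda^{\sigma-1}\nabla q$ and $\theta_\sigma:=\Lambda^{\sigma-1}\nabla\cdot v$ are bounded by $M$ in $L^2$. By Lemma \ref{l:comm} with $s=\sigma$, which requires no sign condition on $G$,
\[
D_t\eta_\sigma+\nabla\theta_\sigma=f_1,\qquad D_t\theta_\sigma+\sum G_{ij}\partial_i\eta_{\sigma,j}=\nu\Delta\theta_\sigma+f_2,\qquad\|(f_1,f_2)\|_0\le C .
\]
Put $\bar v(t):=v(t,0)$ and $\bar G:=G(0,0)$, so that $\bar G\xi\cdot\xi=-\mu(\xi)^2$ on $\Gamma$. By \eqref{dtG} and the Sobolev embedding, $v$, $\nabla v$ and $\nabla G$ are bounded, and
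\[
|v(t,x)-\bar v(t)|+|G(t,x)-\bar G|\le C\,(t+|x|).
\]
We rewrite the system as
\begin{equation}\label{frozen}
(\partial_t+\bar v\cdot\nabla)\eta_\sigma+\nabla\theta_\sigma=e_1,\qquad(\partial_t+\bar v\cdot\nabla)\theta_\sigma+\sum\bar G_{ij}\partial_i\eta_{\sigma,j}=e_2 .
\end{equation}
The error $e=(e_1,e_2)$ consists of $(f_1,f_2)$, of $\nu\Delta\theta_\sigma$, and of first derivatives of $(\eta_\sigma,\theta_\sigma)$ multiplied by entries of $v-\bar v$ or $G-\bar G$. Moving the derivatives onto a Schwartz function $\psi$ with values in $\mathbb C^4$, we find for almost every $t$ that
\begin{equation}\label{err}
|\langle e(t),\psi\rangle|\le C\big(\|\psi\|_0+\|(t+|x|)\nabla\psi\|_0+\nu\|\Delta\psi\|_0\big).
\end{equation}

\smallskip
\emph{The growing mode.} For $\xi\in\Gamma$, let
\[
\omega(\xi):=\big(-i\mu(\xi)^{-1}\bar G\xi,\ 1\big)\in\mathbb C^4,\qquad\zeta:=\omega\cdot(\hat\eta_\sigma,\hat\theta_\sigma),
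\]
where the product is bilinear. Using $\bar G\xi\cdot\xi=-\mu^2$, we deduce from \eqref{frozen} that
\[
(\partial_t+i\bar v\cdot\xi)\zeta=\mu\,\hat\theta_\sigma-i\bar G\xi\cdot\hat\eta_\sigma+\omega\cdot\hat e=\mu\,\zeta+\omega\cdot\hat e .
\]
Since $\hat\eta_\sigma=i\xi\langle\xi\rangle^{\sigma-1}\hat q$, we also have $\zeta=\langle\xi\rangle^{\sigma-1}(i\xi\cdot\hat v-\mu\hat q)$. With $z(t):=\int_0^t\bar v$, define
\[
\phi(t,\xi):=\lambda^{\sigma-5/2}\langle\xi\rangle^{1-\sigma}\chi(\xi/\lambda)\,e^{-t\mu(\xi)+iz(t)\cdot\xi},\qquad I(t):=\int\phi\,\zeta\,d\xi .
\]
The function $I$ is absolutely continuous, and $I(0)=\lambda^{\sigma-5/2}\ell_\lambda(U_0)$. The exponential in $\phi$ is chosen so that only the error survives in the derivative:
\[
I'(t)=\int\phi\;\omega\cdot\hat e\,d\xi=\langle e(t),\psi(t)\rangle,\qquad\psi(t,x):=\int e^{-ix\cdot\xi}\phi(t,\xi)\,\omega(\xi)\,d\xi .
\]

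\smallskip
\emph{Estimates.} The functions $\mu$ and $\omega$ are smooth on $\Gamma$, and homogeneous of degrees $1$ and $0$. On the support of $\phi$, whose volume is $O(\lambda^3)$, the size of $\xi$ is comparable to $\lambda$, and $\mu\ge2a\lambda$ for some $a>0$. As $|z(t)|\le Ct$, we get
\[
|\phi\,\omega|+\lambda\,|\nabla_\xi(\phi\,\omega)|\le C\lambda^{-3/2}(1+\lambda t)\,e^{-2a\lambda t}.
\]
By Plancherel's theorem,
\[
\|\psi\|_0+\|(t+|x|)\nabla\psi\|_0+\lambda^{-2}\|\Delta\psi\|_0\le C(1+\lambda t)^2e^{-2a\lambda t}\le Ce^{-a\lambda t}.
\]
Hence $|I'(t)|\le C(1+\nu\lambda^2)e^{-a\lambda t}$ by \eqref{err}. Moreover, $|I(T)|\le CM\|\psi(T)\|_0\le Ce^{-a\lambda T}$. It follows that
\[
|I(0)|\le|I(T)|+\int_0^T|I'|\,dt\le C\lambda^{-1}(1+\nu\lambda^2),
\]
which is \eqref{compat}.
\end{proof}

\subsection{Proof of Theorem \ref{t:ip}}\label{ss:pf2}

Fix an even non-negative function $\chi_0\not\equiv0$, smooth and supported in the unit ball. Consider the countable family of pairs $(y,\chi)$ where $y\in\QQ^3$ and
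\[
\chi(\xi)=\chi_0\Big(\frac{\xi-\xi_0}r\Big)+\chi_0\Big(\frac{\xi+\xi_0}r\Big),\qquad\xi_0\in\QQ^3,\quad r\in\QQ,\quad0<r<|\xi_0| .
\]
Let $\cO_{y,\chi}$ be the set of $U_0\in X^s$ such that $\Gamma(U_0,y)$ contains the support of $\chi$. The values $q_0(y)$ and $u_0(y)$ depend continuously on $U_0$. So $\cO_{y,\chi}$ is open, and each $\ell_\lambda$ is continuous on it. The sets $\cO_{y,\chi}$ cover $\cO^s_{\rm sup}$. For rational $\sigma>s-1$ and $n\in\mathbb N$, the set
\[
\mathcal F_{y,\chi,\sigma,n}:=\{U_0\in\cO_{y,\chi}\,;\ |\ell_\lambda(U_0)|\le n\,\lambda^{3/2-\sigma}\ \text{ for all }\lambda\ge1\}
\]
is relatively closed in $\cO_{y,\chi}$.

We claim that it has no interior point. Define $\dot v_\lambda$ by
\[
\widehat{\dot v_\lambda}(\xi):=-i\xi\,\lambda^{-s-5/2}\,\chi(\xi/\lambda)\,e^{-iy\cdot\xi}.
\]
This is a real Schwartz field, and $\|\dot v_\lambda\|_s$ is bounded for $\lambda\ge1$. Since $\mu$ does not depend on $v_0$,
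\begin{equation}\label{pert}
\ell_\lambda\big(U_0+\eps(0,\dot v_\lambda,0)\big)-\ell_\lambda(U_0)=\eps\,\lambda^{5/2-s}\int|\xi|^2\chi(\xi)^2\,d\xi .
\end{equation}
If $U_0$ were an interior point, then for some $\eps>0$ the left side would be at most $2n\lambda^{3/2-\sigma}$ for all $\lambda\ge1$. This is impossible, because $5/2-s>3/2-\sigma$.

The sets $\mathcal F_{y,\chi,\sigma,n}$ are therefore nowhere dense in $X^s$. Let $\mathcal R$ be the complement of their union in $\cO^s_{\rm sup}$.

Take $U_0\in\mathcal R$, $T>0$ and $\sigma>\max(5/2,s-1)$. Lowering $\sigma$, we may assume that it is rational and at most $s$. Choose $(y,\chi)$ with $U_0\in\cO_{y,\chi}$. If i) or ii) fails, there are solutions with initial value $U_0$ and viscosities $\nu_j\to0$, possibly all equal to $0$, which are bounded in $L^\infty(0,T;X^\sigma)$. Letting $j\to\infty$ in \eqref{compat} at fixed $\lambda$, we find that $U_0\in\mathcal F_{y,\chi,\sigma,n}$ for some $n$. This contradicts $U_0\in\mathcal R$. \qed

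\begin{proof}[Proof of Corollary \ref{c:int}]
By Theorem \ref{t:wp}, every element of the open set $\cO^s_{\rm sub}$ launches a solution. Now let $\mm(U_0)\le0$. The function $c^2-|u_0|^2$ tends to $\bar c^{\,2}>0$ at infinity, so $|u_0(y)|\ge c(q_0(y))>0$ at some point $y$. At fixed $q_0$, the field $u_0$ is linear in $B_0^*$. Hence $(q_0,v_0,(1+\eps)B_0^*)$ is supersonic for every $\eps>0$. By Baire's theorem, $\mathcal R$ is dense in $\cO^s_{\rm sup}$. So $U_0$ is a limit of data which launch no solution.
\end{proof}

\begin{rem}[An explicit example]
Let $q_0$ and $B_0^*$ belong to all the spaces $H^r$, with $|u_0(y)|>c(q_0(y))$. With $\delta_y$ the Dirac mass at $y$, take $v_0:=\eps\nabla\Lambda^{-s-3}\delta_y$ with $\eps\ne0$. This field is in $H^s$, and it is smooth away from $y$. Choose $\chi\ge0$, $\chi\not\equiv0$, supported in $\Gamma$. The contribution of $q_0$ to \eqref{ell} decays rapidly, so $|\ell_\lambda(U_0)|$ is comparable to $\lambda^{2-s}$ for large $\lambda$. By Proposition \ref{p:compat}, there is no inviscid solution in $L^\infty(0,T;X^s)$, however small $\eps$ and $T$ may be.
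\end{rem}

\begin{rem}[Smooth data]\label{r:smooth}
Let $U_0$ be supersonic and in every $X^\sigma$, with $U_0\in\cO_{y,\chi}$. Then $\ell_\lambda(U_0)$ decays rapidly. Fix $\eps,T,M>0$. By \eqref{pert} and \eqref{compat}, for large $\lambda$ the smooth datum $U_0+\eps(0,\dot v_\lambda,0)$ has no inviscid solution bounded by $M$ in $L^\infty(0,T;X^s)$. Thus no local a priori bound in $X^s$ can hold near $U_0$, even among smooth data.
\end{rem}

\section{Appendix}\label{s:app}

Subsection \ref{ss:vec} contains the vector identities used in the text, and Subsection \ref{ss:sob} the inequalities.

\subsection{Vector identities}\label{ss:vec}

For vector fields $f$ and $g$ on $\RR^3$,
\begin{gather}
\nabla\times(f\times g)=(g\cdot\nabla)f+L(f,g),\qquad L(f,g):=(\nabla\cdot g)f-(\nabla\cdot f)g-(f\cdot\nabla)g,\label{curl}\\
(\nabla\times f)\times f=(f\cdot\nabla)f-\tfrac12\nabla|f|^2,\qquad\nabla\cdot(f\times g)=g\cdot\nabla\times f-f\cdot\nabla\times g.\label{lamb}
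\end{gather}
Since $|\xi|^2|\hat f|^2=|\xi\cdot\hat f|^2+|\xi\times\hat f|^2$, we have for every $r\in\RR$
\begin{equation}\label{divcurl}
\|f\|_{r+1}^2=\|f\|_r^2+\|\nabla f\|_r^2=\|f\|_r^2+\|\nabla\cdot f\|_r^2+\|\nabla\times f\|_r^2 .
\end{equation}

\subsection{Estimates in Sobolev spaces}\label{ss:sob}

Let $a>3/2$, and let $\Phi$ be smooth with $\Phi(0)=0$. The following product and composition estimates are classical; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{Ta}. For $0\le r\le a$,
\begin{equation}\label{prod}
\|fg\|_r\le C\|f\|_a\|g\|_r .
\end{equation}
For all $r\ge0$,
\begin{equation}\label{moser}
\|fg\|_r\le C\big(\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}\big),\qquad\|\Phi(f)\|_r\le C(\|f\|_{L^\infty})\|f\|_r .
\end{equation}
With Taylor's formula, they imply that for $0\le r\le a$,
\begin{equation}\label{compo}
\|\Phi(f)-\Phi(\tilde f)\|_r\le C(\|f\|_a,\|\tilde f\|_a)\,\|f-\tilde f\|_r .
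\end{equation}
The embeddings $H^1\subset L^6$ and $H^{1/2}\subset L^3$ give
\begin{equation}\label{L63}
\|fg\|_0\le C\|f\|_1\|g\|_{1/2}.
\end{equation}
We also need a variant of the Kato--Ponce inequality \cite{KP}.

\begin{lem}[Commutator estimate]
For $s>5/2$ and $r\ge1$,
\begin{equation}\label{KP}
\|[\Lambda^r,f]g\|_0\le C\big(\|f\|_s\|g\|_{r-1}+\|f\|_{r+1}\|g\|_{1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
By the mean value theorem,
\[
|\langle\xi\rangle^r-\langle\xi'\rangle^r|\le C|\xi-\xi'|\,\langle\xi'\rangle^{r-1}+C\langle\xi-\xi'\rangle^r .
\]
The Fourier transform of the commutator is thus bounded by a constant times
\[
\big(|\xi|\,|\hat f|\big)*\big(\langle\xi\rangle^{r-1}|\hat g|\big)+\big(\langle\xi\rangle^r|\hat f|\big)*|\hat g| .
\]
For the first term, use Young's inequality and $\|\xi\hat f\|_{L^1}\le C\|f\|_s$. For the second, apply \eqref{L63} to the functions whose Fourier transforms are $\langle\xi\rangle^r|\hat f|$ and $|\hat g|$.
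\end{proof}

Finally, fix an even function $j\in C_c^\infty(\RR^3;[0,1])$ equal to $1$ near the origin. Let $J_\eps$ be the Fourier multiplier with symbol $j(\eps\xi)$. For any bounded Lipschitz function $A$,
\begin{equation}\label{moll}
\|\nabla J_\eps g\|_0\le C\eps^{-1}\|g\|_0,\qquad\|[J_\eps,A]g\|_0\le C\eps\|\nabla A\|_{L^\infty}\|g\|_0 .
\end{equation}
The second bound follows from Young's inequality, since the kernel of $[J_\eps,A]$ is dominated by $\|\nabla A\|_{L^\infty}|x-x'|\,\eps^{-3}|\check j((x-x')/\eps)|$.

\end{document}
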